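\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Gromov width of polygon spaces via cross-ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M(r)$ be the symplectic manifold of spatial polygons with generic side
lengths $r_1,\ldots,r_n$, $n\geq 4$. We give a short proof that its Gromov
width equals
$$2\pi\min\Big\{2r_j,\ \sum_{i\neq j}r_i-r_j \ \Big|\ j=1,\ldots,n\Big\}.$$
Mandini and Pabiniak established this for $5$-gons, for some spaces of $6$-gons
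and for the polygon spaces which are projective spaces, and conjectured it in
general. We replace their chamber by chamber analysis with one inequality for
complex curves in $\M(r)$, valid for all $n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section introduction}

Gromov's non-squeezing theorem \cite{Gromov} shows that volume is not the only
obstruction to embedding a ball symplectically. The size of the balls that do
fit into a symplectic manifold $(X^{2N},\omega)$ is measured by its
{\bf Gromov width}
$$w(X,\omega)=\sup\{a>0 \mid B^{2N}_a \text{ embeds symplectically into }(X,\omega)\}.$$
Here $B^{2N}_a=\{z\in\C^N \mid \pi|z|^2<a\}$ is the ball of capacity $a$,
carrying the form $\sum dx_j\wedge dy_j$.

Fix $n\geq 4$ and $r=(r_1,\ldots,r_n)\in\R^n_+$. Give the sphere
$S^2_{r_i}\subset\R^3$ of radius $r_i$ its area form divided by $r_i$, so that
its symplectic area is $4\pi r_i$. Reducing the product of these spheres by the
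group of rotations yields the {\bf polygon space}
$$\M(r)=\Big\{(e_1,\ldots,e_n)\in\prod_{i=1}^n S^2_{r_i}\ \Big|\ e_1+\ldots+e_n=0\Big\}\Big/SO(3).$$
Call $I\subset\{1,\ldots,n\}$ {\bf short} if
$\sum_{i\in I}r_i<\sum_{i\notin I}r_i$, and {\bf long} if the opposite strict
inequality holds. Throughout, $r$ is {\bf generic}, meaning that every index
set is short or long, and $\M(r)$ is non-empty, meaning that every singleton is
short. With its reduced form $\omega$, the space $\M(r)$ is then a closed
symplectic manifold of dimension $2(n-3)$. Put
$$\rho(r)=2\pi\min\Big\{2r_j,\ \sum_{i\neq j}r_i-r_j \ \Big|\ j=1,\ldots,n\Big\}.$$
We prove the following two statements.

\begin{theorem}\label{theo:main}
For every $n\geq 4$ and every generic $r\in\R^n_+$ with $\M(r)\neq\emptyset$,
the Gromov width of $\M(r)$ is $\rho(r)$.
\end{theorem}

\begin{theorem}\label{theo:projective}
Suppose that a singleton $\{i_0\}$ is maximal among the short sets, and let
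$\gamma=\sum_{i\neq i_0}r_i-r_{i_0}$. Then $\M(r)$ is symplectomorphic to
$(\CP^{n-3},2\gamma\,\omega_{FS})$, where the Fubini--Study form $\omega_{FS}$
gives area $\pi$ to a line. Its Gromov width is $2\pi\gamma=\rho(r)$.
\end{theorem}

The formula is due to Mandini and Pabiniak \cite[Theorems 1.1--1.3]{MaP}. They
proved Theorem \ref{theo:projective} and the case $n=5$ of Theorem
\ref{theo:main}. For $n=6$ they proved the lower bound, and the upper bound
under any one of three conditions on the short sets. Theorem \ref{theo:main} as
stated is their conjecture, of which we know no earlier proof.

The method of \cite{MaP} is toric. Lower bounds are found by fitting the
diamonds of \cite{LMS} into the polytopes of the bending flows, separately for
$n=5$ and $n=6$. Upper bounds are found for five chambers of $5$-gons and three
families of $6$-gons in turn. They rest on two theorems of Lu \cite{Lu}, on a
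Gromov--Witten computation, and on a deformation argument for the spaces that
are not toric. For $5$-gons one could instead use the four-dimensional theory
of \cite{McDuff}, as is pointed out in \cite{MaP}.

Our main tool is the classical description of $\M(r)$ as a space of
configurations of $n$ points on $\CP^1$. A complex curve $C\subset\M(r)$ has a
degree $d_i$ for each of the $n$ points, and its area is $2\pi\sum r_id_i$.
Suppose that $C$ passes through a configuration $x$ of distinct points.
Counting collisions of two points along $C$, and counting how often a
cross-ratio takes its value at $x$, we get two kinds of linear inequalities for
the $d_i$. They add up to
\begin{equation}\label{eq:key}
\int_C\omega\ \geq\ \rho(r)\,\mult_xC.
\end{equation}
This gives the lower bound, by the relation between balls and blow ups found by
McDuff and Polterovich \cite{McP}. It also leads to the upper bound. Outside
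the case of Theorem \ref{theo:projective}, moving the point of smallest weight
traces a sphere of area $\rho(r)$. By \eqref{eq:key} this sphere cannot break,
and Gromov's argument applies to it.

The plan of trapping the Gromov width between a Seshadri constant, which is the
best constant in an inequality like \eqref{eq:key}, and the area of a rational
curve is not new. It is used for toric manifolds by Bonala and Cupit-Foutou
\cite{BCF} and by Ito \cite{Ito}. What we add is the estimate \eqref{eq:key}
and its application to polygon spaces.

{\bf Organization.}
Section \ref{section gromov width} contains two standard criteria for bounding
the Gromov width of a K\"ahler manifold. Section \ref{section polygon spaces}
describes the complex geometry of $\M(r)$ and derives the inequalities for the
degrees. Theorem \ref{theo:projective} is proved in Section
\ref{section projective}, and Theorem \ref{theo:main} in Section
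\ref{section ngons}.

\section{Gromov width}\label{section gromov width}

By a {\bf curve} we mean a compact, reduced and irreducible complex curve. Its
multiplicity at a point $x$ is denoted by $\mult_xC$.

\subsection{A criterion for lower bounds.}
The next result is due to McDuff and Polterovich \cite[Corollary 2.1.D]{McP};
see also \cite[Theorem 5.1.22]{Laz}. It is often stated for integral classes
only, so we include a proof. The gluing of potentials used in it is a known
technique, cf.\ Witt Nystr\"om \cite{WN} and Luef--Wang \cite{LW}.

\begin{proposition}\label{prop lower}
Let $X$ be a smooth projective variety, and $\omega$ a K\"ahler form whose
class is a real linear combination of first Chern classes of holomorphic line
bundles. Let $x\in X$ and $a>0$. If $\int_C\omega\geq a\,\mult_xC$ for every
curve $C$ through $x$, then $w(X,\omega)\geq a$.
\end{proposition}

\begin{proof}
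Fix $0<s<t<a$ and write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Let $\beta$
be the blow up of $X$ at $x$, with exceptional divisor $E$. The class
$\beta^*[\omega]-\tau[E]$ is ample for small $\tau>0$, and by hypothesis it is
nef for $\tau=a$. By Kleiman's theorem a nef real class plus an ample one is
ample \cite[Corollary 1.4.10]{Laz}, so $\beta^*[\omega]-t[E]$ contains a
K\"ahler form. By the $\partial\bar\partial$-lemma, on $X\setminus\{x\}$ this
form equals $\omega+dd^c\varphi$ with $\varphi=t\log\|\sigma\|^2+f$, where
$\sigma$ is the canonical section of $\cO(E)$ and $f$ is smooth on the blow up.

Take coordinates $z$ centered at $x$ and defined near $\{|z|\leq 1\}$, and write
$\omega=dd^c\psi$ there. Then $\varphi=t\log|z|^2+O(1)$. For $0<\delta<1$ let
$$g_\delta=s\log(|z|^2+\delta)-\psi-K,$$
with $K$ so large that $g_\delta<\varphi-1$ near $\{|z|=1\}$ for all $\delta$.
As $s<t$, there is $\eta>0$, independent of $\delta$, such that
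$g_\delta>\varphi+1$ for $0<|z|<\eta$. On the unit ball replace $\varphi$ by the
regularized maximum of $\varphi$ and $g_\delta$ \cite[Lemma I.5.18]{Dem}. This
produces a smooth K\"ahler form $\omega_\delta\in[\omega]$ on $X$ which equals
$s\,dd^c\log(|z|^2+\delta)$ on $\{|z|<\eta\}$. The map
\begin{equation}\label{eq:ball}
z\longmapsto \sqrt{s/\pi}\ \frac{z}{\sqrt{|z|^2+\delta}}
\end{equation}
identifies that set symplectically with the ball of capacity
$s\eta^2/(\eta^2+\delta)$. The segment from $\omega$ to $\omega_\delta$ consists
of cohomologous K\"ahler forms, so $(X,\omega_\delta)\cong(X,\omega)$ by Moser's
theorem. Now let $\delta\to0$, and then $s\to a$.
\end{proof}

\subsection{A criterion for upper bounds.}
Let $\Phi_A([\pt])$ be the genus zero Gromov--Witten invariant which counts
spheres of class $A$ through one point. We use Gromov's obstruction in the
following form.

\begin{theorem}[{\cite{Gromov}; see \cite[Section 4]{HLS}, \cite[Theorem 2.1]{BCF}}]\label{theo:gromov}
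Let $(X,\omega)$ be a closed symplectic manifold and $0\neq A\in H_2(X;\Z)$. If
$\Phi_A([\pt])\neq0$, then $w(X,\omega)\leq\omega(A)$.
\end{theorem}

Polygon spaces with $n\leq6$ have real dimension at most $6$ and hence are
semipositive. For them only the classical invariants of \cite{MS} are needed,
and that case of Theorem \ref{theo:gromov} is used in \cite{MaP} as well. In the
next proof bubbling is excluded by minimality of area, as in the work of
Koll\'ar \cite{Kollar} and Ruan \cite{Ruan}.

\begin{proposition}\label{prop upper}
Let $(X,\omega)$ be a compact K\"ahler manifold, $F\subset X$ a smooth rational
curve with holomorphically trivial normal bundle, and $x\in F$. Assume that
\begin{itemize}
\item[(i)] no curve through $x$ has smaller area than $F$, and
\item[(ii)] no curve through $x$ other than $F$ is homologous to $F$.
\end{itemize}
Then $w(X,\omega)\leq\int_F\omega$.
\end{proposition}

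\begin{proof}
Consider a genus zero stable map of class $[F]$ with one marked point, sent to
$x$. Some non-constant component passes through $x$. By (i) it carries all the
area, so it is the only non-constant component and has degree one onto its
image. By (ii) the image is $F$. With a single marked point, stability leaves
no room for constant components. Hence the fiber of the evaluation map over $x$
consists of the embedded pointed sphere $(F,x)$ alone.

The normal bundle $\nu$ of $F$ is trivial, so $H^1(F,TX|_F)=0$ and evaluation
$H^0(F,\nu)\to\nu_x$ is bijective. Thus $F$ is regular
\cite[Section 3.3]{MS}, and the evaluation map is a local biholomorphism at
$(F,x)$. Therefore $\Phi_{[F]}([\pt])=1$, and Theorem \ref{theo:gromov} applies.
\end{proof}

\section{Polygon spaces}\label{section polygon spaces}

Identify each $S^2_{r_i}$ with $\CP^1$ by stereographic projection, respecting
orientations, so that $SO(3)$ becomes a subgroup of $G=PSL(2,\C)$. A
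configuration $(z_1,\ldots,z_n)\in(\CP^1)^n$ is {\bf stable} if
$\{i\mid z_i=p\}$ is short for every $p\in\CP^1$. Let $U_r$ be the set of stable
configurations and $Z$ the set of closed polygons, so that $\M(r)=Z/SO(3)$.

We need one classical fact, an instance of the correspondence between
symplectic and GIT quotients; see \cite{Kirwan}, \cite{Klyachko} and, for real
weights, \cite{KM}. The group $G$ acts freely and properly on $U_r$, one has
$Z\subset U_r$, and the inclusion induces a diffeomorphism
$$\M(r)\cong U_r/G$$
under which $\omega$ is a K\"ahler form. The complex manifold $U_r/G$ depends
only on the collection of short sets. It is therefore the GIT quotient for any
rational vector close to $r$, and so it is projective.

The pull-back of $T\CP^1$ from the $i$-th factor is a $G$-equivariant line
bundle on $U_r$. It descends to a holomorphic line bundle $L_i$ on $\M(r)$. The
following formula is well known, cf.\ \cite{Klyachko,HK}.

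\begin{lemma}\label{lem:class}
$[\omega]=2\pi\sum_{i=1}^n r_i\,c_1(L_i)$ in $H^2(\M(r);\R)$.
\end{lemma}

\begin{proof}
The $i$-th sphere has area $4\pi r_i$ and $T\CP^1$ has degree $2$. So both sides
pull back to the same class on $Z$, the restriction of the symplectic class of
$\prod S^2_{r_i}$. The fiber $SO(3)$ of the bundle $Z\to\M(r)$ is connected and
$H^1(SO(3);\R)=0$, hence the pull-back is injective on $H^2(\M(r);\R)$.
\end{proof}

\subsection{Collisions and cross-ratios}
Write $z_i=[u_i:v_i]$ and $p_{ij}=u_iv_j-u_jv_i$. The polynomial $p_{ij}$ is
$SL(2,\C)$-invariant and vanishes exactly where $z_i=z_j$. Since
$T\CP^1\cong\cO(2)$ equivariantly, $p_{ij}^2$ is a holomorphic section of
$L_i\otimes L_j$.

Let $\M^\circ\subset\M(r)$ be the Zariski open set where $z_1,\ldots,z_n$ are
pairwise distinct. For a curve $C\subset\M(r)$ set $d_i=\int_Cc_1(L_i)$.

\begin{lemma}\label{lem:degrees}
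Let $C$ be a curve through a point $x\in\M^\circ$.
\begin{itemize}
\item[(a)] For $i\neq j$ we have $d_i+d_j\geq0$. If equality holds, then
$z_i\neq z_j$ everywhere on $C$.
\item[(b)] Every index $j$ belongs to a four-element set $I$ such that
$\sum_{i\in I}d_i\geq2\mult_xC$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The section $p_{ij}^2$ is non-zero at $x$, so $d_i+d_j$ is the number of its
zeros on $C$, counted with multiplicity.

(b) Choose two further indices $k,l$. For $i\notin\{j,k,l\}$ the cross-ratio
$$\chi_i=\frac{p_{ij}\,p_{kl}}{p_{ik}\,p_{jl}}$$
is the position of $z_i$ once $(z_j,z_k,z_l)$ has been moved to $(0,\infty,1)$.
These functions separate the points of $\M^\circ$, so some $\chi_i$ is not
constant on $C\cap\M^\circ$. For this $i$,
$$\big(p_{ij}\,p_{kl}-\chi_i(x)\,p_{ik}\,p_{jl}\big)^2$$
is a holomorphic section of $L_i\otimes L_j\otimes L_k\otimes L_l$, equal to
$(\chi_i-\chi_i(x))^2p_{ik}^2p_{jl}^2$ on $\M^\circ$. Its zero divisor does not
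contain $C$ and has multiplicity at least $2$ at $x$. Intersecting this divisor
with $C$ gives $d_i+d_j+d_k+d_l\geq2\mult_xC$.
\end{proof}

\section{Projective spaces}\label{section projective}

\begin{proof}[Proof of Theorem \ref{theo:projective}]
Relabel the edges so that $i_0=n$. The short sets are then $\{n\}$ and the
proper subsets of $\{1,\ldots,n-1\}$. For $i<n$ the set $\{i,n\}$ is long, which
says that $\gamma<2r_i$. Also $r_i<r_n$, because for $j\notin\{i,n\}$ the set
$\{i,j\}$ is short while $\{j,n\}$ is long. Hence $\rho(r)=2\pi\gamma$.

A configuration is stable exactly when $z_1,\ldots,z_{n-1}$ differ from $z_n$
and are not all equal. Move $z_n$ to $\infty$ and $z_{n-1}$ to $0$. What remains
of $G$ is the group $\C^*$ of dilations, so
$$\M(r)\cong(\C^{n-2}\setminus\{0\})/\C^*=\CP^{n-3}.$$
Dilations act with weight $1$ on tangent vectors to $\C$, and with weight $-1$
on the tangent line at $\infty$. Thus $L_i\cong\cO(1)$ for $i<n$ and
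$L_n\cong\cO(-1)$. By Lemma \ref{lem:class} a line has area $2\pi\gamma$. The
K\"ahler forms $\omega$ and $2\gamma\,\omega_{FS}$ are therefore cohomologous,
and Moser's theorem provides the symplectomorphism.

Finally, the map \eqref{eq:ball} with $s=2\pi\gamma$ and $\delta=1$ identifies an
affine chart of $(\CP^{n-3},2\gamma\,\omega_{FS})$ with the ball of capacity
$2\pi\gamma$. This ball has full volume, so no larger one embeds.
\end{proof}

\section{Gromov width of the spaces of $n$-gons}\label{section ngons}

Theorem \ref{theo:main} is the combination of Propositions \ref{ngon lower} and
\ref{ngon upper} below.

\subsection{Lower bounds}

\begin{proposition}[Lower bound]\label{ngon lower}
Inequality \eqref{eq:key} holds for every $x\in\M^\circ$ and every curve $C$
through $x$. Consequently $w(\M(r),\omega)\geq\rho(r)$.
\end{proposition}

\begin{proof}
Choose $j$ with $d_j$ minimal, and put
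$$h=\max(0,-d_j),\qquad b_j=d_j+h,\qquad b_i=d_i-h\quad(i\neq j).$$
All these numbers are non-negative. For $h=0$ this follows from the choice of
$j$, and for $h>0$ it is Lemma \ref{lem:degrees}(a). Let $I\ni j$ be the
four-element set of Lemma \ref{lem:degrees}(b), and note that
$\sum_{i\in I}d_i=2h+\sum_{i\in I}b_i$. By Lemma \ref{lem:class} and the
definition of $\rho(r)$,
\begin{align*}
\int_C\omega=2\pi\sum_{i=1}^n r_id_i
&=2\pi\Big(\sum_{i\neq j}r_i-r_j\Big)h+2\pi\sum_{i=1}^n r_ib_i\\
&\geq\rho(r)\Big(h+\frac12\sum_{i\in I}b_i\Big)
=\frac{\rho(r)}{2}\sum_{i\in I}d_i\ \geq\ \rho(r)\mult_xC.
\end{align*}
The bound for the Gromov width now follows from Proposition \ref{prop lower}.
\end{proof}

\subsection{Upper bounds}

\begin{proposition}[Upper bound]\label{ngon upper}
$w(\M(r),\omega)\leq\rho(r)$.
\end{proposition}

\begin{proof}
Label the edges so that $r_1$ is the smallest length. If some pair $\{1,j\}$ is
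long, then so is every pair containing $j$. In that case $\{j\}$ is a maximal
short set and Theorem \ref{theo:projective} applies. So assume that all pairs
$\{1,j\}$ are short. This means that $\sum_{i\neq j}r_i-r_j>2r_1$ for $j\neq1$.
As also $\sum_{i\neq1}r_i-r_1\geq(n-2)r_1\geq2r_1$, we have $\rho(r)=4\pi r_1$.

Under this assumption a configuration with $z_2,\ldots,z_n$ pairwise distinct is
stable, wherever $z_1$ lies. Such configurations form an open set
$V\subset\M(r)$. Moving the last three points to $0,\infty,1$ gives
$$V\cong\CP^1\times W,$$
where the first coordinate is $z_1$ and $W$ is open in $\C^{n-4}$. Fix
$x\in\M^\circ$ and let $F$ be the fiber $\CP^1\times\{\pt\}$ through $x$. Its
normal bundle is trivial, and its degrees are
$(d_1,\ldots,d_n)=(2,0,\ldots,0)$. So its area is $4\pi r_1=\rho(r)$.

It remains to check the two conditions of Proposition \ref{prop upper}.
Condition (i) follows from \eqref{eq:key}. For (ii), let $C$ be a curve through
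$x$ homologous to $F$. Then $d_2=\ldots=d_n=0$ for $C$, so $C\subset V$ by Lemma
\ref{lem:degrees}(a). The projection of the compact curve $C$ to
$W\subset\C^{n-4}$ is holomorphic, hence constant. Therefore $C=F$.
\end{proof}

\begin{remark}
Equality holds in \eqref{eq:key} for the curve $F$, or for a line in the case of
Theorem \ref{theo:projective}. Thus $\rho(r)$ is also the Seshadri constant of
$[\omega]$ at every point of $\M^\circ$.
\end{remark}

\end{document}
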